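\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mf}{\mathfrak}
\newcommand{\dd}{\mf{d}}
\newcommand{\an}{\mathsf{a}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hh}{\tfrac12}
\newcommand{\Cour}[1]{[\![#1]\!]}

\begin{document}

\title{Action Courant algebroids and alternating forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
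Li-Bland and Meinrenken showed that an action of a quadratic Lie algebra,
or of any Courant algebroid, defines a new Courant algebroid if its
stabilizers are co-isotropic, and that a Lagrangian splitting defines a
bivector field, which is Poisson if both summands are integrable. We give
short proofs of these results directly from the axioms. The Jacobi identity
comes from evaluating a four-linear form on pairs of equal arguments. The
Schouten bracket of the bivector comes from adding and subtracting one term.
\end{abstract}

\maketitle

{\small \tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

Let $\dd$ be a quadratic Lie algebra acting on a manifold $M$. D.~Li-Bland
and E.~Meinrenken \cite{LM} proved that the bracket of $\dd$ extends to a
Courant bracket on $M\times\dd$, anchored by the action, exactly when the
stabilizers are co-isotropic. They obtained this bracket from a general
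theorem on actions of Courant algebroids \cite[Theorem 2.12]{LM}. They also
proved that a decomposition $E\oplus F$ of a Courant algebroid into Lagrangian
subbundles determines a bivector field $\pi$ with
\[ \hh[\pi,\pi]=\an(\Upsilon^E)+\an(\Upsilon^F), \]
where $\an$ is the anchor and $\Upsilon^E,\Upsilon^F$ are the Courant tensors
\cite[Theorem 3.9]{LM}. This extends a result of Mackenzie-Xu \cite{MX}.
Taken together, the two theorems account for the Poisson structures attached
to Manin triples by Evens-Lu \cite{EL} and Lu-Yakimov \cite{LY}.

In \cite{LM}, the first theorem is proved by co-isotropic reduction of a
product of Courant algebroids, and the second by taking a backward image
under a Courant morphism. Other approaches to the first theorem are known.
Li-Bland \cite[Appendix A]{Li} extends a bracket from a generating space of
sections, and verifies the axioms for the extension one by one.
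Kupka-Saberi-Strickland-Constable-Valach \cite[Section 4]{KSSV} treat the
construction as an extension of scalars. One can also appeal to Roytenberg's
correspondence with graded symplectic manifolds \cite{Ro}. The shortest
elementary route that we know of combines two sources. From
Mou\v{c}ka-Rubio \cite[Section 2]{MR} one takes the two Leibniz rules, the
tensoriality of $\an(\Cour{x,y})-[\an(x),\an(y)]$, and the formulas for
brackets with the range of $\an^*$. From Liu-Sheng-Xu \cite[Section 3]{LSX}
one takes the tensoriality of the Jacobiator $J$, which rests on an expansion
of $J(x,y,fz)$.

In this paper, we give a proof that uses neither reduction, nor graded
geometry, nor expansions by Leibniz rules. Put
$K(x,y,z,w)=\la J(x,y,z),w\ra$. This expression is trivially linear over
functions in $w$, so it is a tensor as soon as it is alternating. With
$Df=\an^*\rd f$ and $q(x)=\hh\la x,x\ra$, three short calculations give
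\[ K(x,x,y,z)=K(y,x,x,z)=K(y,z,x,x)=-\la\Cour{Dq(x),y},z\ra. \]
The expression $\la\Cour{Df,y},z\ra$ is in turn trivially linear over
functions in $z$, and it is alternating when the stabilizers are co-isotropic.
Both expressions vanish on generating sections, and hence vanish identically.
This proves the first theorem. Along the way we obtain $\Cour{Df,\cdot}=0$,
and the second theorem follows from this identity in a few lines.

Several ingredients are borrowed. The description of brackets by a connection
and a $3$-form is found in Vaisman's paper \cite{Va1}. That $K$ is a $4$-form
when the anchor preserves brackets is a result of \cite{LSX}, and the first
two of our three calculations correspond to a lemma there. The third replaces
both the expansion of $J(x,y,fz)$ and the longer computation by which
\cite{LSX} treats the fourth argument. Multilinear maps that are alternating
up to lower order terms were studied systematically by Keller-Waldmann
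\cite{KW}. Our use of the components of $Df$ in a splitting goes back to the
theory of Lie bialgebroids \cite{MX,Ko}. Thus the contribution here is the
shorter argument, and not the statements. No result from these papers is
assumed.

Section \ref{sec:cou} contains the calculation just described, and Section
\ref{sec:act} deduces the theorem on actions. Section \ref{sec:split} treats
Lagrangian splittings. Besides the Schouten bracket, it covers the rank and
the symplectic leaves of $\pi$, and gives a direct proof of the criterion for
Poisson maps \cite[Theorem 3.16]{LM}. Section \ref{sec:lie} spells out the
results for $M\times\dd$.

\section{Courant algebroids}\label{sec:cou}

\subsection{Definitions}
Let $\A\to M$ be a vector bundle with a non-degenerate symmetric bilinear form
$\la\cdot,\cdot\ra$ and a bundle map $\an\colon\A\to TM$, the \emph{anchor}.
We identify $\A^*$ with $\A$, and write
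\[ q(x)=\hh\la x,x\ra,\qquad Df=\an^*\rd f \]
for $x\in\Gamma(\A)$ and $f\in C^\infty(M)$. Thus $\la Df,x\ra=\an(x)f$.
Since $\ker(\an)^\perp=\ran(\an^*)$, the kernel of $\an$ is
\emph{co-isotropic} (contains its orthogonal) at every point if and only if
$\an(Df)=0$ for all $f$.

\begin{definition}
A \emph{metric bracket} is an $\R$-bilinear operation $\Cour{\cdot,\cdot}$ on
$\Gamma(\A)$ such that
\begin{align}
\Cour{x,x}&=Dq(x),\label{eq:m1}\\
\la\Cour{x,y},y\ra&=\an(x)q(y).\label{eq:m2}
\end{align}
It makes $\A$ a \emph{Courant algebroid} if its \emph{Jacobiator}
\[ J(x,y,z)=\Cour{x,\Cour{y,z}}-\Cour{y,\Cour{x,z}}-\Cour{\Cour{x,y},z} \]
is zero.
\end{definition}

The name follows Vaisman's metric algebroids \cite{Va2}. By polarization,
\eqref{eq:m1} and \eqref{eq:m2} are equivalent to the axioms used in
\cite{LM},
\begin{align}
\Cour{x,y}+\Cour{y,x}&=D\la x,y\ra,\label{eq:p1}\\
\la\Cour{x,y},z\ra+\la y,\Cour{x,z}\ra&=\an(x)\la y,z\ra.\label{eq:p2}
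\end{align}
A set of sections is called \emph{generating} if its values span every fiber.
All tensoriality statements below come from one standard observation.

\begin{lemma}\label{lem:alt}
Let $B\colon\Gamma(\A)^k\to C^\infty(M)$ be $\R$-multilinear, and
$C^\infty(M)$-linear in its last argument. If $B$ vanishes whenever two
adjacent arguments are equal, then $B\in\Gamma(\wedge^k\A^*)$. In that case,
$B$ is zero if it is zero on a generating set.
\end{lemma}
\begin{proof}
Adjacent transpositions change the sign of $B$. Hence $B$ is skew-symmetric,
and any argument can be moved to the last place.
\end{proof}

\subsection{Metric brackets}
Choose a connection $\nabla$ on $\A$ preserving the inner product.

\begin{proposition}[cf.\ \cite{Va1}]\label{prop:metric}
The metric brackets on $\A$ are exactly the operations given by
\begin{equation}\label{eq:bracket}
\la\Cour{x,y},z\ra=\la\nabla_{\an(x)}y-\nabla_{\an(y)}x,\,z\ra
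+\la\nabla_{\an(z)}x,\,y\ra+c(x,y,z)
\end{equation}
with $c\in\Gamma(\wedge^3\A^*)$. Two metric brackets that agree on a
generating set are equal.
\end{proposition}
\begin{proof}
The right hand side is $C^\infty(M)$-linear in $z$, so it defines a bracket.
Setting $x=y$ gives \eqref{eq:m1}, and setting $y=z$ gives \eqref{eq:m2}. For
any two metric brackets, $\la\Cour{x,y}-\Cour{x,y}',z\ra$ vanishes for $x=y$
and for $y=z$. Both assertions now follow from Lemma \ref{lem:alt}.
\end{proof}

\subsection{The Jacobi identity}
Given a metric bracket, put
\[ \omega_f(x,y)=\la\Cour{Df,x},y\ra,\qquad K(x,y,z,w)=\la J(x,y,z),w\ra. \]
Each of these is $C^\infty(M)$-linear in its last argument.

\begin{lemma}\label{lem:key}
For any metric bracket,
\begin{gather}
\omega_f(x,x)=\an(Df)q(x),\label{eq:a}\\
\omega_f(x,y)=\big(\an(\Cour{x,y})-[\an(x),\an(y)]\big)f,\label{eq:b}\\
K(x,x,y,z)=K(y,x,x,z)=K(y,z,x,x)=-\omega_{q(x)}(y,z).\label{eq:c}
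\end{gather}
\end{lemma}
\begin{proof}
Equation \eqref{eq:a} is an instance of \eqref{eq:m2}. By \eqref{eq:p1},
\begin{equation}\label{eq:Df}
\Cour{Df,x}=D(\an(x)f)-\Cour{x,Df}.
\end{equation}
Pairing with $y$ and using \eqref{eq:p2} gives
$\an(y)\an(x)f-\an(x)\an(y)f+\an(\Cour{x,y})f$, which is \eqref{eq:b}.
For \eqref{eq:c} we compute
\begin{align*}
J(x,x,y)&=-\Cour{\Cour{x,x},y}=-\Cour{Dq(x),y},\\
J(y,x,x)&=\Cour{y,Dq(x)}-D\la\Cour{y,x},x\ra=-\Cour{Dq(x),y},\\
\la J(y,z,x),x\ra&=[\an(y),\an(z)]q(x)-\an(\Cour{y,z})q(x)
=-\omega_{q(x)}(y,z).
\end{align*}
The second line uses \eqref{eq:m1} and \eqref{eq:p1}, then \eqref{eq:m2} and
\eqref{eq:Df}. The third uses \eqref{eq:m2}, \eqref{eq:b}, and the following
consequence of \eqref{eq:p2},
\[ \la\Cour{y,\Cour{z,x}},x\ra=\an(y)\an(z)q(x)-\la\Cour{z,x},\Cour{y,x}\ra, \]
whose last term is symmetric in $y,z$ and therefore cancels.
\end{proof}

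\begin{theorem}\label{th:criterion}
Let $\A$ carry a metric bracket, and let $\G$ be a generating set. Then $\A$
is a Courant algebroid if and only if $\ker(\an)$ is co-isotropic and
\[ \an(\Cour{x,y})=[\an(x),\an(y)],\qquad J(x,y,z)=0 \]
for all $x,y,z\in\G$. In this case, for all sections $x,y$ and functions $f$,
\begin{equation}\label{eq:props}
\begin{gathered}
\Cour{Df,x}=0,\qquad \Cour{x,Df}=D(\an(x)f),\\
\an(\Cour{x,y})=[\an(x),\an(y)].
\end{gathered}
\end{equation}
\end{theorem}
\begin{proof}
Suppose the conditions hold. By \eqref{eq:a} and Lemma \ref{lem:alt},
$\omega_f$ is a $2$-form. It vanishes on $\G$ by \eqref{eq:b}, so
$\omega_f=0$. By \eqref{eq:c} and Lemma \ref{lem:alt}, $K$ is then a $4$-form.
It vanishes on $\G$, so $K=0$.

Conversely, suppose $K=0$. We may assume that $\A$ has positive rank. Then
every function is locally of the form $\la u,v\ra$, so a vector field
annihilating all $q(u)$ is zero. By \eqref{eq:c} and \eqref{eq:b}, this
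applies to $\an(\Cour{x,y})-[\an(x),\an(y)]$. Thus $\omega_f=0$ for all $f$,
and by \eqref{eq:a} it applies to $\an(Df)$ as well. This gives the stated
conditions and, with \eqref{eq:Df}, the identities \eqref{eq:props}.
\end{proof}

\subsection{Dirac structures}
Let $E$ be a \emph{Lagrangian} subbundle of a Courant algebroid, that is,
$E^\perp=E$. Since $q$ vanishes on $E$, Lemma \ref{lem:alt} (applied to the
bundle $E$) shows that
\[ \Upsilon^E(x,y,z)=\la\Cour{x,y},z\ra,\qquad x,y,z\in\Gamma(E), \]
defines a section of $\wedge^3E^*$, the \emph{Courant tensor}. It is zero if
and only if $\Gamma(E)$ is closed under the bracket, and $E$ is then called a
\emph{Dirac structure}. A Dirac structure is a Lie algebroid: its bracket is
skew-symmetric by \eqref{eq:m1}, and
$\Cour{x,fy}=f\Cour{x,y}+(\an(x)f)y$ by \eqref{eq:bracket}.

\section{Actions of Courant algebroids}\label{sec:act}

\begin{definition}[\cite{LM}]
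An \emph{action} of a Courant algebroid $\A\to M$ on a manifold $S$ consists
of a smooth map $\Phi\colon S\to M$ and a linear map
$\varrho\colon\Gamma(\A)\to\mf{X}(S)$, such that $\varrho(x)$ is
$\Phi$-related to $\an(x)$ and
\[ \varrho(fx)=(\Phi^*f)\,\varrho(x),\qquad
\varrho(\Cour{x,y})=[\varrho(x),\varrho(y)]. \]
We also write $\varrho$ for the bundle map $\Phi^*\A\to TS$ taking $\Phi^*x$
to $\varrho(x)$. Its pointwise kernels are the \emph{stabilizers}.
\end{definition}

Actions of a Lie algebroid $E$ are defined by the same conditions. The
\emph{action Lie algebroid} \cite{HM} is the unique Lie algebroid structure on
$\Phi^*E$ with anchor $\varrho$ for which $\Phi^*$ preserves brackets.

\begin{theorem}\label{th:action}
Let $(\Phi,\varrho)$ be an action of $\A$ on $S$. The following are
equivalent:
\begin{enumerate}
\item[(a)] All stabilizers are co-isotropic.
\item[(b)] The bundle $\Phi^*\A$ has a Courant algebroid structure with anchor
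$\varrho$, for which $\Phi^*\colon\Gamma(\A)\to\Gamma(\Phi^*\A)$ preserves
inner products and brackets.
\end{enumerate}
The structure in {\rm(b)} is unique. When it exists, each Dirac structure
$E\subset\A$ pulls back to a Dirac structure $\Phi^*E$, and this is the action
Lie algebroid for the restriction of $\varrho$ to $E$.
\end{theorem}
\begin{proof}
The sections $\Phi^*x$ form a generating set $\G$, so the inner product has to
be the pull-back one. Write the bracket of $\A$ in the form
\eqref{eq:bracket}, and define a metric bracket on $\Phi^*\A$ by the same
formula with the data $\varrho,\Phi^*\nabla,\Phi^*c$. Since $\varrho(x)$ is
$\Phi$-related to $\an(x)$, we have
\[ (\Phi^*\nabla)_{\varrho(x)}\Phi^*y=\Phi^*(\nabla_{\an(x)}y). \]
Hence $\Cour{\Phi^*x,\Phi^*y}=\Phi^*\Cour{x,y}$, and by Proposition
\ref{prop:metric} no other metric bracket has this property. It follows that
on $\G$ the Jacobiator vanishes and $\varrho$ preserves brackets. The
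equivalence of (a) and (b) is now Theorem \ref{th:criterion}.

For a Dirac structure $E$, the Courant tensor of $\Phi^*E$ vanishes on
pull-back sections, and is therefore zero. The conditions for an action are
inherited by $\Gamma(E)$. The Lie algebroid $\Phi^*E$ has anchor $\varrho$ and
$\Phi^*$ preserves brackets, so it is the action Lie algebroid.
\end{proof}

\begin{remark}
The same argument works for holomorphic data, using local sections. The
connection then has to be chosen locally, and the resulting brackets agree on
overlaps by uniqueness. The calculations in the following sections carry over
without change.
\end{remark}

\section{Lagrangian splittings}\label{sec:split}

Let $\A=E\oplus F$ be a Courant algebroid written as a sum of two Lagrangian
subbundles. The projections $\pr_E,\pr_F$ are transposes of each other. Since
$\an\circ\an^*=0$, the map
\begin{equation}\label{eq:sharp}
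\pi^\sharp=\an\circ\pr_F\circ\,\an^*=-\an\circ\pr_E\circ\,\an^*
\end{equation}
is skew-symmetric, and defines a bivector field
$\pi(\mu,\nu)=\nu(\pi^\sharp\mu)$. Averaging the two expressions in
\eqref{eq:sharp} gives
\begin{equation}\label{eq:pi}
\pi=\hh\sum_i\an(e_i)\wedge\an(e^i)
\end{equation}
for dual local frames $e_i$ of $E$ and $e^i$ of $F$.

\subsection{The Schouten bracket}
Write $\{f,g\}=\pi(\rd f,\rd g)$. We normalize the Schouten bracket by
\[ \hh[\pi,\pi](\rd f,\rd g,\rd h)
=\{f,\{g,h\}\}+\{g,\{h,f\}\}+\{h,\{f,g\}\}. \]
This is the convention of \cite{LM}, in which $\hh[\pi,\pi]$ is the Courant
tensor of the graph of $\pi$. Using the inner product, we regard $\Upsilon^E$
as a section of $\wedge^3F$ and $\Upsilon^F$ as a section of $\wedge^3E$.

\begin{theorem}\label{th:schouten}
For every Lagrangian splitting,
\[ \hh[\pi,\pi]=\an(\Upsilon^E)+\an(\Upsilon^F). \]
In particular, $\pi$ is Poisson if $E$ and $F$ are Dirac structures.
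\end{theorem}
\begin{proof}
Decompose $Df=x_f+y_f$ with $x_f\in\Gamma(E)$ and $y_f\in\Gamma(F)$. Then
\[ \{f,g\}=\an(y_f)g=\la Df,x_g\ra, \]
since both expressions equal $\la y_f,x_g\ra$. By \eqref{eq:props} we have
$\Cour{x_f,\cdot}=-\Cour{y_f,\cdot}$. The value of
$\an(\Upsilon^E)+\an(\Upsilon^F)$ on $(\rd f,\rd g,\rd h)$ is therefore
\begin{align*}
\Upsilon^F(y_f,y_g,y_h)+\Upsilon^E(x_f,x_g,x_h)
&=\la\Cour{y_f,y_g},y_h\ra-\la\Cour{y_f,x_g},x_h\ra\\
&=\la\Cour{y_f,y_g},Dh\ra-\la\Cour{y_f,Dg},x_h\ra\\
&=[\an(y_f),\an(y_g)]h-\la D\{f,g\},x_h\ra\\
&=\{f,\{g,h\}\}-\{g,\{f,h\}\}-\{\{f,g\},h\}.
\end{align*}
In the second line we added and subtracted $\la\Cour{y_f,y_g},x_h\ra$, and in
the third we used \eqref{eq:props} again.
\end{proof}

\subsection{Rank and symplectic leaves}
The next statement is pointwise linear algebra. Its proof is a condensed form
of the one in \cite[Section 3.3]{LM}.

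\begin{proposition}\label{prop:rank}
At each point of $M$, the subspace $L=\ran(\an^*)+(\ker(\an)\cap F)$ is
Lagrangian, and
\[ \rk(\pi)=\dim\an(F)-\dim(L\cap E). \]
Furthermore $\ran(\pi^\sharp)\subset\an(E)\cap\an(F)$, with equality if and
only if
\begin{equation}\label{eq:cond}
\ker(\an)=\ran(\an^*)+(\ker(\an)\cap E)+(\ker(\an)\cap F).
\end{equation}
\end{proposition}
\begin{proof}
Let $N=\ran(\an^*)$. From $N\subset N^\perp=\ker(\an)$ we get
$L=\ker(\an)\cap(N+F)=L^\perp$. The space $\pr_E(N)=E\cap(N+F)$ has dimension
$\dim\an(F)$, because $\pr_E\circ\,\an^*$ is the transpose of $\an\circ\pr_F$.
The anchor maps this space onto $\ran(\pi^\sharp)$ with kernel $L\cap E$,
which gives the rank. Finally, $\an\circ\pr_F$ maps $\ker(\an)$ onto
$\an(E)\cap\an(F)$ with kernel $(\ker(\an)\cap E)+(\ker(\an)\cap F)$, and it
maps $N$ onto $\ran(\pi^\sharp)$.
\end{proof}

We recall the standard facts on singular foliations \cite{He,St}. For a
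locally finitely generated module of vector fields that is closed under
brackets, the orbits of the flows are weakly embedded submanifolds, the
\emph{leaves}. Their tangent spaces are the values of the module, and every
connected immersed submanifold with these tangent spaces is open in a leaf.

Let $E,F$ be Dirac structures. By \eqref{eq:props}, these facts apply to the
images of $\Gamma(E),\Gamma(F),\Gamma(\A)$ under $\an$. The leaves
$\mathcal{O}_E,\mathcal{O}_F$ through a given point lie in one leaf of $\A$,
and are transverse in it since $\an(E)+\an(F)=\an(\A)$. Thus
$\mathcal{O}_E\cap\mathcal{O}_F$ is an immersed submanifold with tangent
spaces $\an(E)\cap\an(F)$. Its components are understood in this manifold
topology.

\begin{proposition}\label{prop:leaves}
If $E,F$ are Dirac structures, every symplectic leaf of $\pi$ lies in a
component of some $\mathcal{O}_E\cap\mathcal{O}_F$. The symplectic leaves
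coincide with these components if and only if \eqref{eq:cond} holds at all
points.
\end{proposition}
\begin{proof}
By \eqref{eq:sharp}, the vector fields $\pi^\sharp\mu$ belong to both
$\an(\Gamma(E))$ and $\an(\Gamma(F))$. This gives the inclusion. Under
\eqref{eq:cond}, each component is a connected integral manifold of
$\ran(\pi^\sharp)$, and so lies in a symplectic leaf. Conversely, if leaves and
components coincide then so do their tangent spaces, and Proposition
\ref{prop:rank} gives \eqref{eq:cond}.
\end{proof}

\subsection{Poisson maps}
Let $\A'=E'\oplus F'$ be a second Courant algebroid with a Lagrangian
splitting, over $M'$, with anchor $\an'$ and bivector $\pi'$. A \emph{Courant
morphism} over $\Phi\colon M\to M'$ gives, for each $m\in M$, a linear relation
$R$ between $\A_m$ and $\A'_{\Phi(m)}$, written $x\sim x'$. We need only two of
its defining properties:
\begin{enumerate}
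\item[(i)] $R$ is Lagrangian: $x\sim x'$ holds if and only if
$\la x,y\ra=\la x',y'\ra$ for all $y\sim y'$.
\item[(ii)] If $x\sim x'$, then $\rd\Phi(\an(x))=\an'(x')$.
\end{enumerate}
Let $\ker(R)=\{x\mid x\sim0\}$, let $\ran(R)$ be the set of $x'$ related to
some $x$, and let $R^t$ be the reversed relation. Like any linear relation,
$R$ induces an isomorphism
\[ \ran(R^t)/\ker(R)\to\ran(R)/\ker(R^t). \]
Following \cite[Definition 3.13]{LM}, the splittings are called \emph{related}
if the following holds for all $m$. The isomorphism takes the image of
$E\cap\ran(R^t)$ onto that of $E'\cap\ran(R)$, and likewise for $F,F'$;
moreover $\ker(R)$ is preserved by $\pr_E,\pr_F$, and $\ran(R)$ is preserved
by $\pr_{E'},\pr_{F'}$.

\begin{theorem}\label{th:maps}
If the splittings are related, then $\rd\Phi(\pi_m)=\pi'_{\Phi(m)}$ for all
$m\in M$.
\end{theorem}
\begin{proof}
We first show that $x\sim x'$ implies $\pr_Fx\sim\pr_{F'}x'$. Both components
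of $x'$ lie in $\ran(R)$, so there are $u\in E$ and $v\in F$ with
$u\sim\pr_{E'}x'$ and $v\sim\pr_{F'}x'$. Then $x-u-v$ lies in $\ker(R)$, and
so does its $F$-component $\pr_Fx-v$. This proves the claim.

Now let $\mu'\in T^*_{\Phi(m)}M'$ and $\mu=(\rd\Phi)^*\mu'$. For $y\sim y'$,
property (ii) gives $\la\an^*\mu,y\ra=\la(\an')^*\mu',y'\ra$. Hence
$\an^*\mu\sim(\an')^*\mu'$ by (i). Projecting to $F,F'$ and applying (ii), we
obtain $\rd\Phi(\pi^\sharp\mu)=(\pi')^\sharp\mu'$.
\end{proof}

\section{Actions of quadratic Lie algebras}\label{sec:lie}

A quadratic Lie algebra $\dd$, that is, a Lie algebra with a non-degenerate
invariant symmetric bilinear form, is a Courant algebroid over a point. Its
actions in the sense of Section \ref{sec:act} are the Lie algebra
homomorphisms $\an\colon\dd\to\mf{X}(M)$. We thus recover the statements on
$M\times\dd$ from \cite[Section 4.1 and Theorem 5.2]{LM}.

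\begin{theorem}
Let $\dd$ act on $M$. The inner product and bracket of constant sections
extend to a Courant algebroid structure on $M\times\dd$ with anchor $\an$ if
and only if all stabilizers $\dd_m$ are co-isotropic. The extension is unique,
and for $x,y\in C^\infty(M,\dd)$ it is given by
\[ \Cour{x,y}=[x,y]_\dd+\mathcal{L}_{\an(x)}y-\mathcal{L}_{\an(y)}x
+\an^*\la\rd x,y\ra. \]
Suppose that the stabilizers are co-isotropic, and that
$\dd=\mf{e}\oplus\mf{f}$ with $\mf{e},\mf{f}$ Lagrangian subspaces. Define
$\pi$ by \eqref{eq:pi}, using dual bases of $\mf{e}$ and $\mf{f}$, and put
$\mf{l}_m=\dd_m^\perp+(\dd_m\cap\mf{f})$. Then $\mf{l}_m$ is Lagrangian, and
\begin{align*}
\hh[\pi,\pi]&=\an(\Upsilon^{\mf{e}})+\an(\Upsilon^{\mf{f}}),\\
\rk(\pi_m)&=\dim\an_m(\mf{f})-\dim(\mf{l}_m\cap\mf{e}).
\end{align*}
If $\mf{f}$ is a subalgebra, so is $\mf{l}_m$. If $(\dd,\mf{e},\mf{f})$ is a
Manin triple, i.e.\ both summands are subalgebras, then $M\times\mf{e}$ and
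$M\times\mf{f}$ are Dirac structures and $\pi$ is Poisson. Its symplectic
leaves then lie in components of intersections of $\mf{e}$-orbits with
$\mf{f}$-orbits, and equal these components if and only if
\[ \dd_m=\dd_m^\perp+(\dd_m\cap\mf{e})+(\dd_m\cap\mf{f})
\quad\text{for all } m\in M. \]
\end{theorem}
\begin{proof}
The first part is Theorem \ref{th:action}. The formula for the bracket is
\eqref{eq:bracket}, for the trivial connection and
$c(x,y,z)=\la[x,y]_\dd,z\ra$. Evaluation on constant sections shows that the
Courant tensors of $M\times\mf{e}$ and $M\times\mf{f}$ are the constants
$\Upsilon^{\mf{e}}$ and $\Upsilon^{\mf{f}}$. By invariance of the inner
product, $\dd_m^\perp$ is an ideal in $\dd_m$, so its sum with a subalgebra of
$\dd_m$ is a subalgebra. The remaining claims are Theorem \ref{th:schouten}
and Propositions \ref{prop:rank} and \ref{prop:leaves}.
\end{proof}

\end{document}
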